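\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fix}{\textup{\textsc{Fix}}}
\newcommand{\mov}{\textup{\textsc{Mov}}}
\newcommand{\dir}{\textup{\textsc{Dir}}}
\newcommand{\spn}{\textup{\textsc{Span}}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\title[Euclidean intervals]{Euclidean intervals one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A theorem of Noel Brady and Jon McCammond identifies the shortest
  reflection factorizations of a euclidean isometry with the maximal
  chains in an explicit poset of affine subspaces.  We give a short
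  proof from first principles.  A point that has been moved can be put
  back by a reflection or by a translation.  The first operation
  accounts for the elliptic part of the poset and the second for its
  hyperbolic part.
\end{abstract}

\maketitle

The usual way to factor a euclidean isometry $w$ into reflections is
to find a point that it moves, reflect that point back to where it
started, and repeat.  Scherk's theorem gives the least number of
reflections that any method can use \cite{Scherk50,SnapperTroyer89},
and the prefixes of the shortest factorizations form a poset $[1,w]$.
N.~Brady and McCammond described this poset completely
\cite[Theorem~8.7]{BrMc15}.  They record the fixed points of an
isometry if it has any, and the vectors by which it moves points if it
has none, and they show that this invariant maps $[1,w]$
isomorphically onto a model poset $P(w)$.  Their result is used in the
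study of euclidean Artin groups \cite{McSu17,PaSa21}.

The purpose of this note is to derive their theorem, along with
Scherk's, from one lemma about putting a point back.  The plan is to
count the isometries below $w$ with a prescribed invariant.  For a
prescribed fix-set, reflecting one of its points back into place
shortens $w$ and changes neither the count nor the answer predicted by
the model.  For a prescribed move-set, translating a point back into
place reduces the question to one about fix-sets.  The count turns out
to be one inside $P(w)$ and zero outside it.  Since this holds for
every $w$, the agreement of the two orders is then automatic.

The closest earlier argument is the original one.  It determines, in
six cases, the effect of multiplying an isometry by an arbitrary
reflection, deduces that the invariant preserves order, lifts maximal
chains of the model one covering relation at a time to prove
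surjectivity, and then turns to injectivity and the inverse map.  Both
of our reductions occur, in one direction, in its proof of injectivity
\cite[Proposition~8.5]{BrMc15}.  What we add is that they can be run
as equivalences that respect the model, and that they then do the work
of all the other steps.  The six cases and the chain lifting
disappear, as do min-sets, parity and the rewriting of factorizations.
A second known route is due to McCammond and Paolini \cite{McPa22}.
They develop Wall's parameterization of orthogonal groups and a theory
of positive reflections, apply these to hyperbolic space, and recognize
euclidean intervals among the intervals found there.  That approach
reaches much further than ours, but none of its machinery is needed
here.  The linear case was settled by T.~Brady and Watt
\cite{BradyWatt02}, and we follow them in placing an existence and
uniqueness statement at the center of the proof.

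Section~\ref{sec:isom} sets up notation, Section~\ref{sec:length}
proves the lemma and the length formula, Section~\ref{sec:models}
defines the two posets, and Section~\ref{sec:count} shows that they
are isomorphic.  Citations are for credit only: the proofs assume
nothing beyond elementary linear algebra.

\section{Isometries and their invariants}\label{sec:isom}

We keep the terminology of \cite{BrMc15} so that the statements are
easy to compare.

\begin{defn}[Subspaces]
  Fix a finite dimensional euclidean space $E$ and let $V$ be its
  inner product space of vectors.  We write $y-x$ for the vector from
  the point $x$ to the point $y$, and $t_\mu$ for the translation
  $x\mapsto x+\mu$.  An \emph{affine subspace} $B$ of $E$ or of $V$ is
  a set of the form $b+U$, where $U=\dir(B)$ is a linear subspace of
  $V$ called its space of \emph{directions}.  In particular $B$ is
  nonempty.  An affine subspace $M$ of $V$ is \emph{nonlinear} when it
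  misses the origin, and then $\dim\spn(M)=\dim M+1$.  The vectors
  orthogonal to every vector in $M$ form the subspace
  $M^\perp=\spn(M)^\perp$.  The symbol $\subset$ allows equality.
\end{defn}

\begin{defn}[Fix-sets and move-sets]
  An isometry $w$ of $E$ has a \emph{fix-set} and a \emph{move-set},
  \[
    \fix(w)=\{x\in E\mid w(x)=x\},\qquad
    \mov(w)=\{w(x)-x\mid x\in E\}.
  \]
  It is \emph{elliptic} if it fixes a point and \emph{hyperbolic}
  otherwise.  Isometries are composed from right to left.
\end{defn}

\begin{lem}[Orthogonality]\label{lem:orth}
  The set $\mov(w)$ is an affine subspace of $V$, and it is linear iff
  $w$ is elliptic.  If $w$ fixes $x$, then $\fix(w)=x+\mov(w)^\perp$.
\end{lem}

\begin{proof}
  Choose a point $x$ and write $w(x+\lambda)=w(x)+A\lambda$ with $A$
  orthogonal.  Then $\mov(w)=(w(x)-x)+\im(A-1)$ is affine, and by
  definition it contains $0$ iff $w$ is elliptic.  If $w(x)=x$, then
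  $\fix(w)=x+\ker(A-1)$ and
  $\mov(w)^\perp=\im(A-1)^\perp=\ker(A^{-1}-1)=\ker(A-1)$.
\end{proof}

\begin{defn}[Reflections]
  A \emph{reflection} is an isometry whose fix-set is a hyperplane,
  called its \emph{mirror}.  It is an involution, and it moves every
  point by a multiple of a normal vector to its mirror.  Two distinct
  points are swapped by exactly one reflection, whose mirror consists
  of the points equidistant from them.  The \emph{length} $\ell(w)$ is
  the least number of reflections with product $w$.  That it is finite
  is part of Theorem~\ref{thm:length}.
\end{defn}

\section{Putting a point back}\label{sec:length}

Our one geometric lemma says what else becomes fixed when a point is
reflected back into place.  Its two cases correspond to Lemmas~5.3
and~8.2 of \cite{BrMc15}.  There the second case rests on the length
formula.  We prove both directly and obtain the formula from them.

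\begin{lem}[Putting a point back]\label{lem:back}
  Suppose that $w(x)\neq x$, and let $r$ be the reflection swapping
  $x$ and $w(x)$.
  \begin{itemize}
  \item If $w$ is elliptic, then $\fix(rw)$ is the affine hull of
    $\fix(w)\cup\{x\}$.
  \item If $w$ is hyperbolic, then $\fix(rw)=x+\mov(w)^\perp$.
  \end{itemize}
\end{lem}

\begin{proof}
  Let $H$ be the mirror of $r$ and let $F=\fix(rw)$, so that $x\in
  F\setminus H$.  A point fixed by $w$ is equidistant from $x$ and
  $w(x)$ and therefore lies in $H$.  A point of $H$ is fixed by $w$
  iff it is fixed by $rw$.  Hence
  \[
    F\cap H=\fix(w).
  \]
  If this set is nonempty, it is a hyperplane of $F$ that misses $x$,
  which proves the first assertion.  If it is empty, then $F$ is
  parallel to $H$, so the normal vector $\lambda=w(x)-x$ lies in
  $\dir(F)^\perp=\mov(rw)$.  Now $\mov(w)$ and $\mov(rw)$ both contain
  $\lambda$, and the motions of any point under $w$ and under $rw$
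  differ by a multiple of $\lambda$.  Thus the two move-sets have the
  same span, and $F=x+\mov(rw)^\perp=x+\mov(w)^\perp$ by
  Lemma~\ref{lem:orth}.
\end{proof}

Scherk's theorem comes next.  The lower bound is the argument of
\cite[Proposition~5.1]{BrMc15}, which becomes sharp when it is applied
to the span of the move-set.

\begin{thm}[Length formula]\label{thm:length}
  For every isometry $w$,
  \[
    \ell(w)=
    \begin{cases}
      \dim\mov(w) & \text{if $w$ is elliptic,}\\
      \dim\mov(w)+2 & \text{if $w$ is hyperbolic.}
    \end{cases}
  \]
\end{thm}

\begin{proof}
  Call the right-hand side $\rho(w)$.  By Lemma~\ref{lem:orth} it
  equals $\codim\fix(w)$ in the elliptic case and
  $\dim\spn(\mov(w))+1$ in the hyperbolic case.  So both cases of
  Lemma~\ref{lem:back} give $\rho(rw)=\rho(w)-1$.  The lemma applies
  to every $w\neq1$ and $\rho(1)=0$, so by induction $w$ is a product
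  of $\rho(w)$ reflections.

  Conversely, if $w$ is a product of $k$ reflections, then $\mov(w)$
  lies in the span of their $k$ normal vectors, so
  $\dim\spn(\mov(w))\leq k$.  When $w$ is hyperbolic the mirrors have
  no common point, so the normal vectors are dependent and this
  inequality is strict.  In both cases $\rho(w)\leq k$.
\end{proof}

\begin{cor}[Two ways to shorten]\label{cor:shorten}
  Let $w$ be an isometry.
  \begin{enumerate}
  \item If a reflection $r$ swaps distinct points $x$ and $w(x)$, then
    $\ell(rw)=\ell(w)-1$.
  \item For every vector $\mu$ we have $\ell(t_{-\mu}w)\geq\ell(w)-2$,
    with equality iff $w$ is hyperbolic and $\mu\in\mov(w)$.
  \end{enumerate}
\end{cor}

\begin{proof}
  We saw (1) in the last proof.  For (2), the move-set of $t_{-\mu}w$
  is $\mov(w)-\mu$, which has the same dimension as $\mov(w)$ and is
  linear iff $\mu\in\mov(w)$.  Now apply Theorem~\ref{thm:length}.
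\end{proof}

\section{Intervals and models}\label{sec:models}

Here are the two posets to be compared.

\begin{defn}[Intervals]\label{def:interval}
  Write $u\leq w$, and say that $u$ is \emph{below} $w$, when
  $\ell(u)+\ell(u^{-1}w)=\ell(w)$.  Conjugates of reflections are
  reflections, so $wu^{-1}$ may be used in place of $u^{-1}w$.  An
  isometry below $w$ is either $w$ itself or strictly shorter, and if
  $u\leq v\leq w$ then
  \[
    \ell(w)\leq\ell(u)+\ell(u^{-1}w)
    \leq\ell(u)+\ell(u^{-1}v)+\ell(v^{-1}w)=\ell(w),
  \]
  so $u\leq w$.  Thus $\leq$ is a partial order.  The \emph{interval}
  $[1,w]$ is the subposet of isometries below $w$.  For
  $u,v\in[1,w]$, the relation $u\leq v$ is equivalent to the last
  equality in the display, which is how intervals are ordered in
  \cite{BrMc15}.
\end{defn}

\begin{defn}[Models]\label{def:model}
  Following \cite[Section~7]{BrMc15}, let $P$ consist of symbols
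  $e^B$, indexed by the affine subspaces of $E$, and symbols $h^M$,
  indexed by the nonlinear affine subspaces of $V$.  The only
  relations are
  \begin{align*}
    e^B\leq e^C &\iff B\supset C,\\
    h^N\leq h^M &\iff N\subset M,\\
    e^B\leq h^M &\iff \dir(B)\supset M^\perp.
  \end{align*}
  The third condition survives enlarging $B$ or $M$, so this is a
  partial order.  Put $\inv(w)=e^{\fix(w)}$ for elliptic $w$ and
  $\inv(w)=h^{\mov(w)}$ for hyperbolic $w$.  The \emph{model poset} of
  $w$ is $P(w)=\{p\in P\mid p\leq\inv(w)\}$.
\end{defn}

\section{Counting with reflections and translations}\label{sec:count}

We now count the isometries below $w$ that have a given invariant,
using one part of Corollary~\ref{cor:shorten} for each type of
invariant.  In both propositions $w$ is an arbitrary isometry.

\begin{prop}[Elliptic count]\label{prop:ell}
  Let $B$ be an affine subspace of $E$.  The number of isometries
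  $u\leq w$ with $\fix(u)=B$ is one if $e^B\leq\inv(w)$ and zero
  otherwise.
\end{prop}

\begin{proof}
  We induct on $\ell(w)$.  Suppose first that $B\subset\fix(w)$, as
  happens when $w=1$.  Any $u$ with fix-set $B$ has $\ell(u)=\codim
  B\geq\ell(w)$, so it is below $w$ iff it equals $w$.  The count is
  therefore one if $B=\fix(w)$ and zero otherwise, and here
  $B=\fix(w)$ is equivalent to $e^B\leq\inv(w)$.

  Otherwise $w$ moves some $x\in B$.  Let $r$ be the reflection
  swapping $x$ and $w(x)$.  If $\fix(u)=B$, then $w$ and $wu^{-1}$
  both send $x$ to $w(x)$, so by Corollary~\ref{cor:shorten}(1)
  \[
    \ell(rw)=\ell(w)-1\quad\text{and}\quad
    \ell(rwu^{-1})=\ell(wu^{-1})-1.
  \]
  Hence $u\leq w$ iff $u\leq rw$.  On the side of the model,
  $e^B\leq\inv(rw)$ means $B\supset\fix(rw)$.  Since $x\in B$,
  Lemma~\ref{lem:back} turns this into $B\supset\fix(w)$ when $w$ is
  elliptic and into $\dir(B)\supset\mov(w)^\perp$ when $w$ is
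  hyperbolic.  Hence $e^B\leq\inv(w)$ iff $e^B\leq\inv(rw)$.  The
  assertion for $w$ is thus the same as the assertion for the shorter
  isometry $rw$.
\end{proof}

\begin{prop}[Hyperbolic count]\label{prop:hyp}
  Let $N$ be a nonlinear affine subspace of $V$.  The number of
  isometries $u\leq w$ with $\mov(u)=N$ is one if $h^N\leq\inv(w)$ and
  zero otherwise.
\end{prop}

\begin{proof}
  Take any $\mu\in N$ and write $g'=t_{-\mu}g$ for each isometry $g$.
  The map $u\mapsto u'$ is a bijection from the isometries with
  move-set $N$ to those whose move-set is the linear subspace
  $U=N-\mu$.  For such $u$ we have $\ell(u')=\ell(u)-2$ and
  $(u')^{-1}w'=u^{-1}w$, so
  \begin{equation}\label{eq:shift}
    \ell(u')+\ell((u')^{-1}w')=\ell(u)+\ell(u^{-1}w)-2.
  \end{equation}
  If one of these $u$ is below $w$, then \eqref{eq:shift} gives
  $\ell(w')\leq\ell(w)-2$.  By Corollary~\ref{cor:shorten}(2), $w$ is
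  then hyperbolic and $\mu\in\mov(w)$.  As $\mu\in N$ was arbitrary,
  the count is zero unless $h^N\leq\inv(w)$.

  Assume now that $h^N\leq\inv(w)$.  Then $w'$ fixes some point $x$,
  its move-set contains $U$, and $\ell(w')=\ell(w)-2$.  By
  \eqref{eq:shift}, $u\leq w$ iff $u'\leq w'$.  In view of
  Lemma~\ref{lem:orth}, we are counting the elliptic isometries below
  $w'$ whose fix-sets have directions $U^\perp$.
  Proposition~\ref{prop:ell} matches these with the affine subspaces
  that have directions $U^\perp$ and contain
  $\fix(w')=x+\mov(w')^\perp$.  There is exactly one such subspace,
  namely $x+U^\perp$.
\end{proof}

No further geometry is needed for the main result.

\begin{thm}[Brady--McCammond]\label{thm:main}
  The map $\inv$ restricts to a poset isomorphism $[1,w]\to P(w)$ for
  every isometry $w$ of $E$.  Taking the invariants of the prefixes of
  a factorization gives a bijection from the minimum length reflection
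  factorizations of $w$ to the maximal chains of $P(w)$.
\end{thm}

\begin{proof}
  Propositions~\ref{prop:ell} and~\ref{prop:hyp} say that $\inv$ maps
  $[1,v]$ bijectively onto $P(v)$ for every isometry $v$.  Let
  $u,v\in[1,w]$.  Since $[1,v]\subset[1,w]$ and $\inv$ is injective on
  $[1,w]$, we have $u\in[1,v]$ iff $\inv(u)\in P(v)$.  In other words,
  $u\leq v$ iff $\inv(u)\leq\inv(v)$, and this proves the first
  assertion.

  It remains to match factorizations with maximal chains of $[1,w]$.
  In a minimum length factorization every block of consecutive factors
  also has minimum length, so the prefixes form a chain
  $1=u_0<\cdots<u_k=w$ with $\ell(u_i)=i$.  This chain is maximal
  because it omits no length.  Conversely, a maximal chain is finite
  and runs from $1$ to $w$.  If $u<v$ are consecutive in it, then
  $u^{-1}v$ is a reflection.  Otherwise, concatenating minimum length
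  factorizations of $u$ and $u^{-1}v$ would give one of $v$ with a
  prefix strictly between $u$ and $v$.  The successive quotients
  therefore form a factorization of $w$ into $\ell(w)$ reflections,
  and the two constructions are mutually inverse.
\end{proof}

For completeness we also verify the observation in \cite{BrMc15} that
the model remembers very little about $w$.

\begin{rem}[Dependence on $w$]
  Up to isomorphism, $P(w)$ is determined by the type of $w$ and the
  dimension of $M=\mov(w)$.  For elliptic $w$, the map
  $e^B\mapsto\dir(B)^\perp$ identifies it with the lattice of linear
  subspaces of $M$.  For hyperbolic $w$, let $S=\spn(M)$ and choose a
  point $x$.  The subspaces $B$ with $e^B\leq h^M$ are the sets
  $x+C+S^\perp$ with $C$ an affine subspace of $S$.  For $N\subset M$,
  the relation $e^B\leq h^N$ then says that $\dir(C)\supset
  N^\perp\cap S$.  So $P(w)$ depends only on the pair $(S,M)$ up to
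  linear similarity.  Since $M$ is a hyperplane of $S$ missing the
  origin, any two such pairs of equal dimension are similar.
\end{rem}

\end{document}
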